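# Fulde-Ferrell-Larkin-Ovchinnikov ground states of altermagnetic optical lattices at arbitrarily weak attraction

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider attractive fermions on a square lattice with a $d_{xy}$-wave altermagnetic term, and treat them in Bogoliubov-de Gennes theory without restricting the spatial form of the gap. For every partially filled band except the half-filled one, we prove that at all sufficiently weak attractions the ground state is a Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) superfluid in an explicit window of altermagnetic strengths. In the dilute weak-coupling limit we show that no plane-wave state improves on the uniform superfluid and the normal gas. An FFLO phase nevertheless survives, because walls across which the gap changes sign have negative energy when they lie along a node of the spin splitting. This holds for $d$-, $g$- and $i$-wave splittings, and the stripes persist where the normal gas is linearly stable. At low filling, the relative width of the FFLO window is bounded below independently of the filling and of the ratio of Zeeman to altermagnetic field. Finally, even-frequency triplet pairs occur if and only if the gap is nonuniform, with or without a Zeeman field.

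## I. Introduction

Fermi gases in optical lattices allow the interaction and the band structure to be adjusted separately [1]. They are therefore a natural setting in which to look for the Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) superfluid, whose pairs have nonzero center-of-mass momentum. Its gap may be a plane wave (FF) [2] or may change sign periodically (LO) [3].

Altermagnetism splits the Fermi surfaces without polarizing the gas [4], and it can be engineered through spin-dependent hopping [5,6]. Whether it produces FFLO order for an $s$-wave attraction has been debated. Early calculations found none [6–8], whereas later ones found FF states in lattice and continuum models [9–12]. Other modulations have been compared in Ginzburg-Landau expansions and numerically [13]. Liu, Hu, and Liu obtained the continuum instability line analytically for a plane-wave gap and left the LO state open [11]. Their gain from finite momentum is of second order in the ratio of the splitting to the Fermi energy, so the window closes at weak coupling. The two phase boundaries also become nearly indistinguishable there when Gaussian fluctuations are included [14].

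Li and Zheng [15] recently studied the optical-lattice model considered here. By numerical minimization over four axial pair momenta, they found an FFLO phase that narrows as the attraction decreases. They also found an intraband triplet channel that requires both finite momentum and a Zeeman field. These calculations do not decide whether the unrestricted ground state is of FFLO type at weak attraction. The recent rigorous work of Lemm and Roos on spin-split pairing [16] is confined to translation-invariant states.

Here we answer this question for the model of Ref. [15]. We prove that an FFLO window of nonzero relative width remains as the attraction tends to zero, at every filling other than one half. We then show that it remains even in the dilute limit, where plane waves and the linear instability criterion both miss it. The stripes responsible resemble the soliton lattice of a superconductor in a Zeeman field [17], but the proof of their stability rests on the nodes of the altermagnetic splitting.

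Section II defines the model and its weak-coupling limit. Section III gives the explicit window, and Sec. IV treats the dilute gas. Section V deals with the Zeeman field and triplet pairing. We comment on experiments in Sec. VI and conclude in Sec. VII. The longer derivations are in the Appendices.

## II. Model Hamiltonian

With the lattice constant set to one, the single-particle Hamiltonian of Ref. [15] is $\xi_{\mathbf k}+\mathbf B_{\mathbf k}\cdot\boldsymbol\sigma$, where
$$
\xi_{\mathbf k}=-2t(\cos k_x+\cos k_y)-\mu,\qquad 
\mathbf B_{\mathbf k}=(\Omega_{\rm am}f_{\mathbf k},0,h_z),\qquad f_{\mathbf k}=4\sin k_x\sin k_y .
\tag{1}
$$
Opposite spins attract on the same site with strength $U>0$. As in that work, we fix $\mu$, set the temperature to zero, and decouple the interaction in the pairing channel only. We allow the gap $\Delta_{\mathbf j}$ to be an arbitrary complex function of the site.

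In the basis $(\psi_\uparrow,\psi_\downarrow,\psi^\dagger_\downarrow,-\psi^\dagger_\uparrow)$, the Bogoliubov-de Gennes (BdG) Hamiltonian on a square torus of $N$ sites and the energy per site relative to the normal gas are
$$
H[\Delta]=\xi\tau_z+\mathbf B\cdot\boldsymbol\sigma+\Delta\tau_++\Delta^*\tau_-,\qquad
\mathcal E[\Delta]=\frac{\overline{|\Delta|^2}}{U}-\frac{{\rm Tr}|H[\Delta]|-{\rm Tr}|H[0]|}{4N}.
\tag{2}
$$
The bar denotes a spatial average. Our energy scale is the Bardeen-Cooper-Schrieffer (BCS) gap $\Delta_0$ at $\mathbf B=0$, defined by
$$
\frac1U=\int\frac{d^2k}{(2\pi)^2}\frac1{2\sqrt{\xi_{\mathbf k}^2+\Delta_0^2}} .
\tag{3}
$$
We take $U\to0$ at fixed $\lambda=\Omega_{\rm am}/\Delta_0\ge0$ and $\zeta=h_z/\Delta_0$.

We say that *the ground state is FFLO* if there is an $\epsilon>0$ such that, on all large tori, $\min\mathcal E$ lies at least $\epsilon\Delta_0^2$ below the energy of every uniform state, including the normal gas. The trace-norm triangle inequality gives $\mathcal E[\Delta]\ge\mathcal E[\overline\Delta]-\overline{|\Delta-\overline\Delta|}$. Hence the Fourier components of *every* minimizer then satisfy
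$$
\sum_{\mathbf Q\ne0}|\Delta_{\mathbf Q}|^2\ge\epsilon^2\Delta_0^4 ,
$$
independently of the system size.

Let $0<|\mu|<4t$. Denote by $N_F$ the density of states per spin and by $\mathbf v=\nabla\xi$ the Fermi velocity, and put $b=\pm|\mathbf B_{\mathbf k}|/\Delta_0$. The bracket $\langle\cdot\rangle$ averages over the Fermi surface, with weight $1/|\mathbf v|$, and over the sign of $b$.

**Lemma 1.** *Let $\delta(x)$ be smooth and periodic, let $\mathbf e$ be a unit vector, and set $\Delta_{\mathbf j}=\Delta_0\,\delta(\Delta_0\,\mathbf e\cdot\mathbf j+x_0)$. As $U\to0$, the infinite-volume value of $\mathcal E/(N_F\Delta_0^2)$, averaged over $x_0$, tends to*
$$
\Phi[\delta]=\left\langle\int_0^\infty d\omega\left\{\frac{\overline{|\delta|^2}}{\sqrt{\omega^2+1}}-2\big(|c|\gamma-\omega\big)\right\}\right\rangle .
\tag{4}
$$
*Here $c=\mathbf v\cdot\mathbf e$, and $\gamma$ is the Lyapunov exponent of $(-ic\tau_z\partial_x+\delta\tau_++\delta^*\tau_-+b-i\omega)u=0$. The convergence is locally uniform in $\lambda$, $\zeta$ and the amplitude of $\delta$. The limit is continuous in these parameters and in the distribution of $(c,b)$.*

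Equation (4) is the usual quasiclassical energy, written as in Ref. [18]. Appendix A derives it from Eq. (2) with error control.

For a plane wave $\delta e^{i\mathbf q\cdot\mathbf r}$ we have $|c|\gamma={\rm Re}\sqrt{(\omega+iY)^2+\delta^2}$, with $Y=b+\mathbf v\cdot\mathbf q/2$. The derivative of the $\omega$ integral with respect to $\delta^2$ is $\ln\delta$ for $|Y|\le\delta$ and $\ln(|Y|+\sqrt{Y^2-\delta^2})$ otherwise. Both expressions equal the average of $\ln2|Y+\delta\cos\psi|$ over $\psi$. Therefore
$$
\Phi_{\rm FF}(\delta,\mathbf q)=\frac1\pi\int_{|w|<\delta}d^2w\;L(\mathbf q,{\rm Re}\,w),\qquad
L(\mathbf q,x)=\big\langle\ln2|b+\mathbf v\cdot\mathbf q/2+x|\big\rangle .
\tag{5}
$$
In particular, $\Phi_{\rm FF}/\delta^2\to L(\mathbf q,0)$ as $\delta\to0$. The normal gas is linearly unstable when $L(\mathbf q,0)<0$, which is the Thouless criterion.

For uniform $|\Delta|>\max(\Delta_0,\max_{\mathbf k}|\mathbf B_{\mathbf k}|)$, the lattice energy increases with $|\Delta|$, so only bounded uniform amplitudes $\delta$ compete. By Lemma 1, the ground state is FFLO for all small $U$ as soon as one texture satisfies
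$$
\Phi[\delta]<\min_{\delta'\ge0}\Phi_{\rm FF}(\delta',\mathbf 0).
\tag{6}
$$
This condition is stable under small changes of the parameters.

## III. FFLO window at finite filling

Define
$$
m=\frac{|\mu|}{2t},\qquad \alpha=1-\frac m2,\qquad \beta=1+\frac m2,\qquad \rho=\Big|1-\frac{3m}2\Big|,\qquad \nu=\frac\alpha\beta .
$$
Up to a common sign, the Fermi surface is $\cos k_x=m/2-d$, $\cos k_y=m/2+d$. On it,
$$
\sin^2k_x\sin^2k_y=(\alpha^2-d^2)(\beta^2-d^2),
$$
and the Fermi-surface weight of $d$ is the inverse square root of this expression. Thus $d=\alpha\,{\rm sn}(u,\nu)$ with $u$ uniformly distributed. We introduce the even function $V(r)=\langle\ln|d-r|\rangle$ and set
$$
\lambda_0=\frac{e^{-V(\alpha)-V(\beta)}}8=\frac{\sqrt\nu\,e^{\pi K'/4K}}{8\alpha\beta\nu'},\qquad
\lambda_1=\lambda_0\,e^{[V(\beta)-V(\rho)]/2}.
\tag{7}
$$
Here $\nu'=\sqrt{1-\nu^2}$, and $K$ and $K'$ are the complete elliptic integrals of the first kind with moduli $\nu$ and $\nu'$.

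**Theorem 1.** *For every $0<|\mu|<4t$ one has $\lambda_0<\lambda_1$. For each closed interval $I\subset(\lambda_0,\lambda_1)$ there are $U_0,\zeta_0>0$ such that the ground state is FFLO whenever $U<U_0$, $\lambda\in I$ and $|\zeta|\le\zeta_0$.*

*Proof.* It suffices to verify Eq. (6) at $\zeta=0$. Appendix B shows that $V$ decreases on $[0,\alpha]$, increases on $[\alpha,\infty)$, and satisfies $V(\rho)<V(\beta)$. The last inequality is $\lambda_0<\lambda_1$.

We first treat the uniform states. Put $y=x/4\lambda$. For $|y|\le\alpha\beta$,
$$
(\alpha^2-d^2)(\beta^2-d^2)-y^2=(d^2-r_1^2)(d^2-r_2^2),\qquad 0\le r_1\le\alpha,\quad r_2\ge\beta .
$$
It follows that
$$
L(\mathbf 0,x)=\ln8\lambda+V(r_1)+V(r_2)\ge L(\mathbf 0,0)=\ln(\lambda/\lambda_0).
$$
For $|y|>\alpha\beta$, $L(\mathbf 0,x)$ increases with $|x|$. By Eq. (5), every uniform state, gapped or gapless, has nonnegative energy when $\lambda\ge\lambda_0$.

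Now take $\mathbf q=(q,0)$. The argument of the logarithm in Eq. (5) factorizes as $\sin k_x\,(4\lambda\sin k_y+tq)$. With $C^2=1-(tq/4\lambda)^2$, the $q$-dependent part of $L(\mathbf q,0)$ is
$$
\tfrac12\langle\ln|\cos^2k_y-C^2|\rangle=\tfrac12\big[V(C-m/2)+V(C+m/2)\big].
$$
At $q=0$ this equals $[V(\alpha)+V(\beta)]/2$. For
$$
tq=4\lambda\sqrt{m(2-m)}
\tag{8}
$$
we may take $C=1-m$, and it equals $[V(\rho)+V(\alpha)]/2$. Hence $L(\mathbf q,0)=\ln(\lambda/\lambda_1)$. A plane wave of small amplitude therefore has negative energy when $\lambda<\lambda_1$. ∎

The window is wide at intermediate fillings. Appendix B gives
$$
\frac{\lambda_1}{\lambda_0}\ge\sqrt{\frac{2+m}{3m-2}}\quad(1\le m<2),\qquad
\frac{\lambda_1}{\lambda_0}\ge e^{\pi/8}\Big(\frac{\nu'}{\nu}\Big)^{1/4}\quad\Big(\frac13\le\nu\le\frac1{\sqrt2}\Big).
\tag{9}
$$
The ratio is at least $\sqrt3$ at $|\mu|=2t$. It exceeds $1.59$ at $\mu=t$, the value used in Ref. [15]. At a small filling of $n$ atoms per site, however, $n\simeq(2-m)/\pi$ and $\lambda_1/\lambda_0=1+\pi n/4+O(n^2)$. The dilute gas needs a different argument.

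## IV. Stripes in the dilute limit

As $m\to2$, the Fermi surface becomes a circle. After rescaling lengths by the Fermi velocity,
$$
\mathbf v=(\cos\theta,\sin\theta),\qquad b=\pm h\sin\ell\theta\quad(\zeta=0),
\tag{10}
$$
with $\ell=2$ and $h=4\alpha\beta\lambda$. We allow any even $\ell\ge2$, which includes the $g$-wave ($\ell=4$) and $i$-wave ($\ell=6$) splittings. Uniform states of the $d$-wave problem were studied in Ref. [19]. The following statement is consistent with the negative findings of Ref. [7] and with the closing of the window in Refs. [11,14].

**Proposition 1.** *For the Fermi surface (10), all $\delta$ and all $\mathbf q$,*
$$
\Phi_{\rm FF}(\delta,\mathbf q)\ge\min\{0,(h^2-1)/2\}.
$$
*The right side is attained by the BCS state for $h\le1$ and by the normal gas for $h\ge1$. The normal gas is linearly stable for $h>1$.*

*Proof.* The function $2e^{i\ell\theta}(b+\mathbf v\cdot\mathbf q/2+x)$ is a polynomial in $e^{i\theta}$ whose leading coefficient has modulus $h$. Jensen's formula gives
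$$
L(\mathbf q,x)\ge\ln h,\qquad\text{with equality if }\mathbf q=0,\ |x|\le h .
\tag{11}
$$
This settles the case $h\ge1$.

The disc integral $\pi^{-1}\int_{|w|<\delta}\ln2|Y+{\rm Re}\,w|\,d^2w$ is continuously differentiable in $Y$. It equals $Y^2+\delta^2(\ln\delta-\frac12)$ for $|Y|\le\delta$, and it is increasing and concave in $|Y|$ beyond. Since $\langle Y^2\rangle=h^2/2+q^2/8$, the function $\Phi_{\rm FF}-h^2/2$ is concave in $h$. It is at least $-1/2$ at $h=0$ and at $h=1$, and hence in between. For $h\le1$, equality holds at $\delta=1$, $\mathbf q=0$. ∎

Within the plane-wave ansatz there is thus a direct transition from the BCS state to the normal gas at $h=1$. The next theorem shows that this transition is preempted.

**Theorem 2.** *Let $\ell\ge2$ be even, $h=1$ and $0<a<1$. There is a real, smooth, periodic, sign-changing texture with $|\delta|\le a$, whose zero lines are parallel to a node of the splitting, such that $\Phi[\delta]<0$. Consequently, throughout an open interval around $h=1$, this LO state has lower energy than the BCS state, the normal gas and every FF state.*

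The consequence follows from Proposition 1 and continuity in $h$. We outline the construction here and give the proof in Appendix C.

By Eq. (11), all uniform amplitudes $|\delta|\le1$ have exactly zero energy at $h=1$. A wall $\delta(x)=a\tanh(ax/\sigma)$ therefore costs nothing in the local-density approximation. Its energy $W(\sigma)$ is a pure nonlocal correction, which can be written in terms of Gamma functions. Trajectories nearly parallel to the wall bind many Andreev states. If the wall lies along a node, these same trajectories have a small spin splitting, and their contribution does not cancel in the angular average.

We isolate this contribution through the Mellin transform $\widehat W(p)=\int_0^\infty\sigma^{p-1}W(\sigma)\,d\sigma$. It continues analytically along $0<p<3$, and
$$
\widehat W(p)\sim-\frac{2a^6}{225\,\ell^5}\,\frac1{3-p}\qquad(p\uparrow3).
\tag{12}
$$
A nonnegative function cannot have such a transform. Some wall therefore has negative energy, and so does a dilute array of these walls.

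For $h$ slightly above $1$, the normal gas is linearly stable at every momentum but is not the ground state. The Thouless criterion thus does not locate the boundary of the superfluid.

## V. Zeeman field and triplet pairing

We now restore $h_z$ and return to the lattice model. Write $(h,|\zeta|)=R(\cos\chi,\sin\chi)$, where $h=4\alpha\beta\lambda$ is the maximal altermagnetic splitting on the Fermi surface in units of $\Delta_0$.

**Theorem 3.** *There are constants $\eta>0$ and $m_0<2$ with the following property. For every $m\in(m_0,2)$ and every $\chi\in[0,\pi/2]$, there is an interval $[R_0,(1+\eta)R_0]$ of values of $R$ throughout which the ground state is FFLO for all sufficiently small $U$. For $\chi=0$, this interval contains $h=1$ in its interior.*

*Proof.* Consider first the circular limit $m=2$. For $\chi=0$, Eq. (6) holds at $R=1$ by Proposition 1 and Theorem 2.

For $\chi>0$, note that $\mathbf v\cdot\mathbf q/2$, with $\mathbf q$ uniform in the disc $|\mathbf q|<2\delta$, has the same distribution as ${\rm Re}\,w$ with $w$ uniform in $|w|<\delta$. Equation (5) then gives
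$$
\frac{\Phi_{\rm FF}(\delta,\mathbf 0)}{\delta^2}=\frac1{4\pi\delta^2}\int_{|\mathbf q|<2\delta}L(\mathbf q,0)\,d^2q .
\tag{13}
$$
The minimum of the left side over $\delta\ge0$ is $\ln R$ plus a constant. Choose $R$ so that it vanishes. All uniform states then have nonnegative energy.

Because $|b|\ge|\zeta|>0$, the function $L(\mathbf q,0)=\frac12\langle\ln|4b^2-(\mathbf v\cdot\mathbf q)^2|\rangle$ has a strict local maximum at $\mathbf q=0$. Either its value there or its average over some disc is zero. In both cases it is negative somewhere, and Eq. (6) holds for a plane wave of small amplitude.

For each $\chi$, the inequality (6) persists in a neighborhood in $(m,\chi,R)$. Finitely many of these neighborhoods cover $[0,\pi/2]$, which gives uniform $\eta$ and $m_0$. ∎

We next consider the spin structure of the pairs. Singlet-triplet mixing is known for FF states [20], including altermagnetic ones [21]. The criterion of Ref. [15] concerns the intraband gap in the dressed basis and requires $h_z\neq0$. We use the anomalous Green function instead, which does not refer to a band basis:
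$$
[(i\omega-H[\Delta])^{-1}]_{12}=F_0(i\omega)+\mathbf F(i\omega)\cdot\boldsymbol\sigma .
$$
The part of $\mathbf F$ that is even in $\omega$ describes odd-parity triplet pairs.

**Theorem 4.** *Let $\Omega_{\rm am}\ne0$, let $h_z$ be arbitrary, and let the torus have side at least five. The even-frequency part of $\mathbf F$ vanishes identically if and only if $\Delta_{\mathbf j}$ is uniform.*

*Proof.* For uniform $\Delta$, $\mathbf F$ is proportional to the difference of the two functions $[(i\omega\mp|\mathbf B|)^2-\xi^2-|\Delta|^2]^{-1}$. This difference is odd in $\omega$.

For general $\Delta$, the coefficient of $\omega^{-4}$ at large $\omega$ is
$$
(H^3)_{12}=h_+^2\Delta+h_+\Delta h_-+\Delta h_-^2+|\Delta|^2\Delta,\qquad h_\pm=\pm\xi+\mathbf B\cdot\boldsymbol\sigma .
$$
Its $\sigma_x$ component between $\mathbf k$ and $\mathbf k'=\mathbf k-\mathbf Q$ is
$$
\Omega_{\rm am}\Delta_{\mathbf Q}\big[(2\xi_{\mathbf k}-\xi_{\mathbf k'})f_{\mathbf k}-(2\xi_{\mathbf k'}-\xi_{\mathbf k})f_{\mathbf k'}\big].
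\tag{14}
$$
Suppose that the bracket vanishes for all $\mathbf k$, and put $X=e^{-iQ_x}$ and $Z=e^{-iQ_y}$. The harmonics $e^{i(2k_x\pm k_y)}$ give $2-X=(2X-1)XZ^{\pm1}$, so $Z=\pm1$. Exchanging the axes gives $X=\pm1$. Either value of $X$ then forces $Z=1$, and by symmetry $X=1$. Thus Eq. (14) is nonzero for some $\mathbf k$ whenever $\mathbf Q\ne0$ and $\Delta_{\mathbf Q}\ne0$. ∎

Every ground state in the windows of Theorems 1 and 3 therefore contains triplet pairs, including at $h_z=0$.

## VI. Experimental realization

The results concern the Hamiltonian for which Ref. [15] proposes a $^{40}$K implementation, so no additional couplings are needed. Equation (9) favors intermediate fillings, with $\Omega_{\rm am}$ of order $\Delta_0$. There the normal gas is unstable to axial pair momenta $Q=(4\Omega_{\rm am}/t)\sqrt{m(2-m)}$ throughout the window of Theorem 1.

The stripes of Theorem 2 run along the lattice axes. The small coefficient in Eq. (12) suggests that their window is narrow, and we expect them to be harder to observe.

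## VII. Conclusion

We have proved that altermagnetism produces FFLO ground states in unrestricted BdG theory at arbitrarily weak attraction. The window is explicit for every $0<|\mu|<4t$. Its relative width stays nonzero in the dilute limit, where LO stripes lower the energy although no plane wave does. Triplet pairing accompanies every nonuniform gap.

These are zero-temperature mean-field results, and the windows are inner bounds on the FFLO phase. We have not determined the spatial form of the exact minimizer or the values of $U_0$ and $\eta$. Half filling, where the Fermi surface passes through the van Hove points, is not covered.

## Appendix A: Weak-coupling limit

Write $\delta(x)=\sum_n\delta_ne^{inqx}$. The gap couples $\mathbf k$ only to the momenta $\mathbf k+n\Delta_0q\mathbf e$, which defines an operator $H_{\mathbf k}$ on $\ell^2(\mathbb Z)\otimes\mathbb C^4$. Let $H^0_{\mathbf k}$ be its value at $\delta=0$. Averaging over $x_0$ and using Eq. (3), we obtain
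$$
\mathcal E=\int\frac{d^2k}{(2\pi)^2}\left\{\frac{\Delta_0^2\,\overline{|\delta|^2}}{2\sqrt{\xi_{\mathbf k}^2+\Delta_0^2}}-\frac14{\rm tr}\big\langle0\big|\big(|H_{\mathbf k}|-|H^0_{\mathbf k}|\big)\big|0\big\rangle\right\}.
\tag{A1}
$$
At least one offset does as well as the average. Placing the texture on a large torus introduces only a boundary error.

Split $H_{\mathbf k}=\xi_{\mathbf k}\tau_z+T$. The diagonal entries of $T/\Delta_0$ are $O(1+|n|)$, and its off-diagonal entries decay faster than any power of $|n-n'|$. A product of three factors $T$, interlaced with bounded matrices independent of $n$, therefore maps $|0\rangle$ to a vector of norm $O(\Delta_0^3)$. Use
$$
|H|=\frac1\pi\int_{-\infty}^\infty\big[1+i\omega(H-i\omega)^{-1}\big]d\omega ,
$$
with symmetric integration, and expand the resolvent to second order in $T$. The remainder of the resolvent is $O\big(\Delta_0^3|\omega|^{-1}(\xi^2+\omega^2)^{-3/2}\big)$.

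Terms without $\delta$ cancel against those of $H^0_{\mathbf k}$, and terms linear in $\delta$ are traceless. The quadratic term contributes $-\Delta_0^2\overline{|\delta|^2}/2|\xi|$ to the braces in Eq. (A1). The braces are thus $O(\Delta_0^3/\xi^2)$ for $|\xi|\ge\Delta_0$. For $|\xi|\le\Delta_0$ they are $O(\Delta_0)$, because $\langle0|\,|H|\,|0\rangle\le\|H|0\rangle\|$. Altogether they are bounded by a constant times $\Delta_0^3/(\xi^2+\Delta_0^2)$.

Near the Fermi surface put $\xi=\Delta_0y$. On finitely supported vectors, which form a core, $H_{\mathbf k}/\Delta_0$ converges to the direct sum over the sign of $b$ of
$$
A_y=(y+nqc)\tau_z+b+\hat\delta\,\tau_++\hat\delta^\dagger\tau_- ,
$$
where $\hat\delta_{nn'}=\delta_{n-n'}$. The spectral measures at $|0\rangle$ converge and have bounded second moments, so their first absolute moments converge. Dominated convergence gives
$$
\Phi=\frac12\left\langle\int dy\left\{\frac{\overline{|\delta|^2}}{\sqrt{y^2+1}}-{\rm tr}\big\langle0\big|\big(|A_y|-|A_y^0|\big)\big|0\big\rangle\right\}\right\rangle .
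\tag{A2}
$$
The same argument applies along any convergent sequence of parameters. This proves the uniformity and continuity claims.

To reach Eq. (4), write $|A|=\pi^{-1}\int_0^\infty\ln(1+A^2/\omega^2)\,d\omega$. The operation $\int dy\,{\rm tr}\langle0|\cdot|0\rangle$ is $2\pi|c|$ times the trace per unit length for the Andreev operator $A$ of Lemma 1. By the Thouless formula [18,22], the trace per unit length of $\frac12\ln(A^2+\omega^2)$, minus its value at $\delta=0$, is $\gamma-\omega/|c|$.

For a constant texture, Eqs. (A2) and (4) agree by direct integration. Subtract the constant texture with the same $\overline{|\delta|^2}$. The third-order estimate above then makes the double integral over $y$ and $\omega$ absolutely convergent, and exchanging the integrations gives Eq. (4).

## Appendix B: The potential $V$

Since $V(r)=\frac12\langle\ln|d^2-r^2|\rangle$ and $|d|\le\alpha$, $V$ increases for $r\ge\alpha$. For $r\le\alpha$ we use the identity [23]
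$$
{\rm sn}^2u-{\rm sn}^2u_0=\frac{\Theta(0)^2\,{\rm H}(u+u_0)\,{\rm H}(u-u_0)}{\nu\,\Theta(u)^2\,\Theta(u_0)^2},
$$
where ${\rm H}$ and $\Theta$ are Jacobi's eta and theta functions. Averaging its logarithm over $u$ gives $V(\alpha\,{\rm sn}\,u_0)={\rm const}-\ln\Theta(u_0)$.

The Jacobi zeta function $\Theta'/\Theta$ is nonnegative on $[0,K]$ and vanishes at $K$. Its derivative is ${\rm dn}^2-E/K\ge-E/K$, where $E$ is the complete integral of the second kind. Thus $V$ decreases on $[0,\alpha]$, and
$$
V\big(\alpha\,{\rm sn}(K-\tau)\big)-V(\alpha)\le\frac{\tau^2E}{2K}\qquad(0\le\tau\le K).
\tag{B1}
$$

The standard averages are
$$
\langle\ln|{\rm sn}|\rangle=-\tfrac12\ln\nu-\frac{\pi K'}{4K},\qquad
\langle\ln|{\rm cn}|\rangle=\tfrac12\ln\frac{\nu'}\nu-\frac{\pi K'}{4K},\qquad
\langle\ln{\rm dn}\rangle=\tfrac12\ln\nu' .
$$
They give the closed form of $\lambda_0$ in Eq. (7), and also
$$
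V(\beta)-V(0)=\tfrac12\ln\frac{\nu'}\nu+\frac{\pi K'}{4K},\qquad
V(\beta)-V(\alpha)=\tfrac12\ln\frac1\nu+\frac{\pi K'}{4K}.
\tag{B2}
$$
We now prove $V(\rho)<V(\beta)$ in three ranges.

(i) If $\nu\le1/3$, that is $m\ge1$, then $\alpha\le\rho<\beta$. Since $(\beta^2-d^2)/(\rho^2-d^2)\ge\beta^2/\rho^2$, we have $V(\beta)-V(\rho)\ge\ln(\beta/\rho)>0$. This gives the first bound in Eq. (9).

(ii) If $1/3\le\nu\le4/5$, then $\rho\le\alpha$ and $V(\rho)\le V(0)$. From $K'\ge\pi/2$ and $K\le\pi/2\nu'$ we get $K'/K\ge3/5$. Hence $V(\beta)-V(0)\ge\frac12\ln\frac34+\frac{3\pi}{20}>0$. For $\nu\le1/\sqrt2$, the inequality $K'\ge K$ gives the second bound in Eq. (9).

(iii) If $\nu>4/5$, then $\rho/\alpha=2-1/\nu={\rm sn}(K-\tau)$, where
$$
\tau=\int_{2-1/\nu}^1\frac{dx}{\sqrt{(1-x^2)(1-\nu^2x^2)}}\le\frac{2\ln(1+\sqrt2)}{\sqrt{2\nu(3\nu-1)}} .
$$
Here we bounded $(1+x)(1+\nu x)$ below by $2(3\nu-1)$ and integrated the remaining factors exactly. Thus $\tau^2<\pi/2$. With $E\le\pi/2\le K'$, Eqs. (B1) and (B2) give
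$$
V(\rho)-V(\alpha)<\frac{\pi K'}{4K}<V(\beta)-V(\alpha).
$$

## Appendix C: Negative energy of nodal walls

Set $h=1$ and measure the angle $\varphi$ from the wall, so that $c=\sin\varphi$ and $b=\sin\ell\varphi$. Define
$$
z=\frac{\omega+ib}a,\qquad\kappa=\sqrt{1+z^2},\qquad s=\frac\sigma{|c|},
$$
with ${\rm Re}\,\kappa>0$. Constants $C$ below may depend on $a$ and $\sigma$.

### 1. Energy of a dilute array

Take the texture with wall spacing $\Lambda$,
$$
\delta_\Lambda(x)=a\tanh\Big[\frac{a\Lambda}{\pi\sigma}\sin\frac{\pi x}\Lambda\Big].
$$
Let $|c|\gamma_{\rm loc}$ be the spatial average of ${\rm Re}\sqrt{a^2z^2+\delta_\Lambda^2}$. Replacing $\gamma$ by $\gamma_{\rm loc}$ in Eq. (4) gives the spatial average of $\Phi_{\rm FF}(|\delta_\Lambda(x)|,\mathbf 0)$, which is zero by Eq. (11). Therefore
$$
\Lambda\Phi[\delta_\Lambda]=-2\left\langle\int_0^\infty\Lambda|c|(\gamma-\gamma_{\rm loc})\,d\omega\right\rangle .
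\tag{C1}
$$

Fix $\omega>0$ and $c\ne0$, and let $\Lambda\to\infty$. In the variable $y=ax/\sigma$, the squared Andreev equation near a wall has the Pöschl-Teller form $-\partial_y^2+s^2\kappa^2-j(j+1)\,{\rm sech}^2y$. The index alternates between $j=s$ and $j=s-1$ on successive walls. The corresponding Jost function, or inverse transmission amplitude, is
$$
\frac{\Gamma(s\kappa)\Gamma(s\kappa+1)}{\Gamma(s\kappa-j)\Gamma(s\kappa+j+1)} .
$$
The growth over a period is the asymptotic exponential multiplied by the two Jost functions. Per wall, this gives
$$
\Lambda\gamma-\frac{\Lambda a\,{\rm Re}\,\kappa}{|c|}\to\ln\left|\frac{\kappa\,\Gamma(s\kappa)^2}{z\,\Gamma(s\kappa+s)\Gamma(s\kappa-s)}\right| .
$$
Direct integration gives
$$
\Lambda\gamma_{\rm loc}-\frac{\Lambda a\,{\rm Re}\,\kappa}{|c|}\to s\,{\rm Re}\big[2\kappa\ln\kappa-(\kappa+1)\ln(\kappa+1)-(\kappa-1)\ln(\kappa-1)\big].
$$
Introduce Binet's function $J(y)=\ln\Gamma(y)-(y-\frac12)\ln y+y-\frac12\ln2\pi$. Subtracting the two limits, we find
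$$
\Lambda\Phi[\delta_\Lambda]\to W(\sigma)=2\left\langle|c|\int_0^\infty{\rm Re}\big[J(s\kappa+s)+J(s\kappa-s)-2J(s\kappa)\big]d\omega\right\rangle .
\tag{C2}
$$

To justify the limit under the integrals, use the Riccati equation
$$
|c|r'=\delta-2azr-\delta r^2,\qquad |c|\gamma={\rm Re}\big(az+\overline{\delta r}\big),
$$
with its periodic solution in the unit disc.

For $\omega\ge2$ one has $|r|\le1/2$. Let $r_{\rm loc}$ be the root of the right side that lies in the disc. The difference $r-r_{\rm loc}$ obeys a linear equation with damping at least $2\omega-1$ and source $-|c|r'_{\rm loc}=O(|\delta'|/\omega)$. Since $\int|\delta'|\,dx\le2a$ per wall, the integrand of Eq. (C1) is at most $C/\omega^2$ in modulus.

For $\omega\le2$, the Riccati equation gives $1-|r|\ge\omega/C$. Between two walls let $\delta_\infty=\pm a$ be the asymptotic gap, and let $r_+$ and $r_-$ be the corresponding roots inside and outside the disc. Then
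$$
|c|\,\partial_x\ln(r-r_-)=-\delta_\infty(r-r_+)+O\big(|\delta-\delta_\infty|/\omega\big).
$$
Integrate this over the points farther than $C(1+|\ln\omega|)$ from the walls. There the error term has a bounded integral, and $\omega/C\le|r-r_-|\le C$. On the remaining points use $|\delta r|\le1$. This yields $\Lambda\big||c|\gamma-a\,{\rm Re}\,\kappa\big|\le C(1+|\ln\omega|)$.

The corresponding quantity for $\gamma_{\rm loc}$ is at most $\int\sqrt{a^2-\delta_\Lambda^2}\,dx\le C$ per wall. All bounds are uniform in $\varphi$ and large $\Lambda$, so dominated convergence proves Eq. (C2). It remains to show that $W(\sigma)<0$ for some $\sigma$.

### 2. Mellin transform

For $0<p<1$ and $y\notin(-\infty,0]$, rotation of the contour gives
$$
\int_0^\infty\sigma^{p-1}J(\sigma y)\,d\sigma=y^{-p}\widehat J(p).
$$
Stirling's series $J(y)=\frac1{12y}-\frac1{360y^3}+O(y^{-5})$ continues $\widehat J$ to $0<{\rm Re}\,p<5$. Its only poles there are simple poles at $p=1$ and $p=3$, and
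$$
\widehat J(p)\sim-\frac1{360\,(3-p)}\qquad(p\to3).
\tag{C3}
$$

The Mellin integral of Eq. (C2) converges absolutely for $0<p<1$. Indeed, $\int\sigma^{p-1}|J(\sigma y)|\,d\sigma$ is $O(|y|^{-p})$ for ${\rm Re}\,y\ge0$. By the reflection formula for $\Gamma$, it is $O(|{\rm Im}\,y|^{-p})$ otherwise. For bounded $\omega$ we have $|{\rm Im}\,\kappa|\ge\omega|b|/C$, and $(\omega|b|)^{-p}$ is integrable. For large $\omega$, the second difference in Eq. (C2) gives $O(\omega^{-p-2})$.

We may therefore exchange the integrals and obtain $\widehat W(p)=2a\widehat J(p)G(p)$, where
$$
G(p)=\Big\langle|\sin\varphi|^{p+1}\,n_p\Big(\frac{\sin\ell\varphi}a\Big)\Big\rangle,\qquad
n_p(y)=\tfrac12\big[N_p(0^++iy)+N_p(0^+-iy)\big],
$$
$$
N_p(z)=\int_z^{z+\infty}\big[(\kappa+1)^{-p}+(\kappa-1)^{-p}-2\kappa^{-p}\big]dz' .
\tag{C4}
$$
In the last integrand $\kappa$ is evaluated at $z'$.

### 3. Continuation to $p=3$

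The function $N_p(z)$ is holomorphic for ${\rm Re}\,p>0$ and ${\rm Re}\,z>0$. On the imaginary axis it is singular only at $z=0,\pm i$, with at most power-law growth. Its boundary value is therefore a distribution that depends holomorphically on $p$.

Because $a<1$, the function $\sin(\ell\varphi)/a$ crosses $0$ and $\pm1$ with nonzero slope. The weight $|\sin\varphi|^{p+1}$ is smooth except at $\varphi=0,\pi$. Hence, using a smooth partition of unity, the contribution to $G$ away from these two angles is holomorphic for all ${\rm Re}\,p>0$.

Near $\varphi=0,\pi$ we need $n_p$ at small argument. For $0<y<1$, the number $\kappa=\sqrt{1-y^2}$ is real, and only the term $(\kappa-1)^{-p}$ survives the symmetrization:
$$
n_p'(y)=-\sin(\pi p)\big(1-\sqrt{1-y^2}\big)^{-p}.
\tag{C5}
$$
The most singular term in the integrand of $G$ is thus proportional to $|\varphi|^{2-p}$. It follows that $G$ is holomorphic for $0<{\rm Re}\,p<3$.

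For $p=1$ and $p=3$ the weight is a trigonometric polynomial. Let $I_p$ be the average in Eq. (C4), with $n_p$ read as a distribution on the whole circle. We claim that
$$
I_1=I_3=0 .
\tag{C6}
$$
For odd $p$, the integrand of $N_p$ is an odd rational function of $\kappa=z\sqrt{1+z^{-2}}$. Therefore $N_p$ extends to an even holomorphic function on $\mathbb C\setminus[-i,i]$ and is $O(z^{-p-1})$ at infinity. Consequently,
$$
\sin^{p+1}\!\varphi\;N_p\big(i\sin(\ell\varphi)/a\big)
$$
is periodic and holomorphic for ${\rm Im}\,\varphi>0$. It decays as $e^{-(p+1)(\ell-1){\rm Im}\,\varphi}$, so its average vanishes. By evenness of $N_p$, the real part of its boundary value is the integrand of $I_p$. This proves Eq. (C6).

We finally compare $G$ with $I_p$. They can differ only through contributions concentrated at $\varphi=0,\pi$.

At $p=1$, $N_1=2(\kappa/z-1)$ has a simple pole at $z=0$. The delta function that it produces is annihilated by $\sin^2\varphi$. Hence $G(1)=I_1=0$, which cancels the pole of $\widehat J$ at $p=1$.

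Near $p=3$, Eq. (C5) gives
$$
n_p(y)=\frac{2^p\sin\pi p}{2p-1}\,|y|^{1-2p}+O\big(1+|y|^{3-2p}\big).
$$
Put $S=\frac85(a/\ell)^5$. As $p\uparrow3$, the leading term contributes at each of the two angles
$$
\lim_{p\uparrow3}\;S\sin(\pi p)\int_{-\epsilon}^{\epsilon}|\varphi|^{2-p}d\varphi=2\pi S .
$$
The other terms converge by domination to the regular part of $I_3$.

In $I_3$ itself, $N_3=\frac85z^{-5}+O(z^{-3})$ produces the singular part
$$
{\rm Re}\,\frac{S}{0^++i\varphi}=\pi S\,\delta_{\rm Dirac}(\varphi).
$$
Its weight is only $\pi S$. Adding the two angles and dividing by $2\pi$, we obtain
$$
\lim_{p\uparrow3}G(p)=I_3+S=\frac85\Big(\frac a\ell\Big)^5>0 .
\tag{C7}
$$
Thus $\widehat W$ is holomorphic for $0<{\rm Re}\,p<3$, and Eqs. (C3) and (C7) give Eq. (12).

### 4. Sign of the wall energy

Landau's theorem states that the Laplace transform of a nonnegative function is singular at the real point of its abscissa of convergence, when that abscissa is finite [24]. Suppose that $W\ge0$, and apply the theorem to $\int_1^\infty\sigma^{p-1}W\,d\sigma$. The integral over $0<\sigma<1$ is holomorphic for ${\rm Re}\,p>0$, and $\widehat W$ has no singularity on $0<p<3$. The Mellin integral must therefore converge for all $0<p<3$, and its value is nonnegative. This contradicts Eq. (12).

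Hence $W(\sigma)<0$ for some $\sigma$. By Eq. (C2), $\Phi[\delta_\Lambda]<0$ for all large $\Lambda$, which proves Theorem 2. ∎
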